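# Exact symmetry thresholds in the CKN inequality for spinors with large exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Esteban, Frank and Loss showed that symmetry in the Caffarelli–Kohn–Nirenberg (CKN) inequality for spinors on $\mathbb R^3$ is governed by two thresholds, and left their determination open. We identify the upper threshold for $4\le p<6$ and the lower one for $5\le p<6$. Each is the point at which the symmetric solution loses linear stability, and all optimizers are still symmetric there. The proof combines interpolation inequalities on the sphere with a calibration built from the linearized problem.

## 1. Introduction and main result

In logarithmic variables, the CKN inequality for spinors reads
$$\iint_{\mathbb R\times\mathbb S^2}\Big(|\partial_s\phi|^2+\big|(\sigma\cdot L+\tfrac12-\alpha)\phi\big|^2\Big)\,ds\,d\omega\ge C_{\alpha,p}\,\|\phi\|_p^2 .\tag{1}$$
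Here $\phi$ is $\mathbb C^2$-valued, $2<p<6$, $\sigma$ denotes the Pauli matrices, $L$ is the angular momentum and $d\omega$ is the uniform probability measure. The problem is invariant under $\alpha\mapsto-1-\alpha$, so we take $\alpha>-1/2$. *Symmetry* then means that every optimizer is a function of $s$ times a constant spinor. *Symmetry breaking* means that no such spinor is optimal.

By [5, Theorem 6], optimizers exist whenever $C_{\alpha,p}>0$, and there are thresholds $\alpha_\star(p)\in(-\frac12,0]$ and $\alpha^\star(p)\in[\frac12,1)$ with the following property: symmetry holds in $(\alpha_\star,\alpha^\star)\setminus\{\frac12\}$ and is broken outside $[\alpha_\star,\alpha^\star]$. The bounds given there deteriorate as $p$ grows. For $p\ge4$ they do not yield symmetry for any $\alpha>1/2$.

Let $q=p/2$ and $a=\frac12-\alpha$. After a dilation in $s$, the left side of (1) becomes a multiple of
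$$\int_{\mathbb R}\big(\|\partial_s\phi\|^2+\|A\phi\|^2\big)\,ds,\qquad A=|1+a^{-1}\sigma\cdot L|,$$
where $\|\cdot\|$ is the norm of $\mathrm L^2(\mathbb S^2)$. The operator $A$ equals $A_k=|1+k/a|$ on $\mathcal H_k=\ker(\sigma\cdot L-k)$, $k\in\mathbb Z\setminus\{-1\}$. The optimal symmetric profile $u$ is given by $u^{p-2}=q\cosh^{-2}((q-1)s)$.

Write $A_+=A_1$ and $A_-=A_{-2}$. By [5, Section 7], the second variation along $y_+\chi_1^{1/2}+y_-\chi_{-2}^{1/2}$, in the basis used there, is
$$\mathcal L[y]=\int_{\mathbb R}\Big(|y'|^2+A_+^2y_+^2+A_-^2y_-^2-u^{p-2}\big(|y|^2+\tfrac{p-2}3(\sqrt2\,y_++y_-)^2\big)\Big)\,ds .$$
On each of the intervals $-\frac12<\alpha<\frac12$ and $\frac12<\alpha<1$, the numbers $A_k$ with $k\ne0$ decrease strictly with $|a|$. The bottom of the spectrum of $\mathcal L$ is positive for small $|a|$. It is negative near the other endpoint, where $A_-$ or $A_+$ tends to $1$. It therefore vanishes exactly once in each interval, at points $\alpha_-(p)<\frac12<\alpha_+(p)$.

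**Theorem 1.** *We have*
$$\alpha^\star(p)=\alpha_+(p)\quad\text{if }4\le p<6,\qquad\qquad\alpha_\star(p)=\alpha_-(p)\quad\text{if }5\le p<6 .$$
*At these thresholds all optimizers of (1) are symmetric, and*
$$1\le\Theta:=\frac{2q(q-1)}3\Big(\frac2{(A_+-1)(A_++q)}+\frac1{(A_--1)(A_-+q)}\Big)\le1.0055 .$$

For example, $0.865<\alpha^\star(4)<0.867$ and $-0.111<\alpha_\star(5)<-0.109$. The intervals obtained in [5] are $[0.5,\,0.869]$ and $[-0.267,\,0]$. In the stated ranges, Theorem 1 also answers the question raised in [5] about optimizers at the thresholds. We expect it to hold for all $p\in(2,6)$, but our estimates do not reach the smaller exponents.

For scalar functions, the instability curve was found by Felli and Schneider [9] and proved optimal by Dolbeault, Esteban and Loss [6]. For planar spinors, Dolbeault, Frank and Weixler [8] reduced linear stability to a $2\times2$ system analogous to $\mathcal L$. A footnote in [5] mentions work of Esteban and Frank suggesting that mixing channels enlarges the instability region.

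The difficulty is that no formula is available for $\alpha_\pm$ or for the zero mode of $\mathcal L$. We use the stability of $\mathcal L$ through its Riccati equation, in the manner of the classical Weierstrass sufficiency theory. This reduces (1) to an inequality on each sphere.

Section 2 studies $\mathcal L$, Section 3 contains the inequalities on $\mathbb S^2$, and Section 4 constructs the calibration. Sections 5 and 6 treat the two thresholds, and Section 7 concludes.

**Notation.** We set $\eta=3-q$, $\kappa=\frac{p-2}{p-1}$ and $h_0=2q(q-1)$, and write $K[y]=\langle y,Ky\rangle$. We always work in one of two cases:

- **(U)** $\alpha=\alpha_+$ and $2\le q<3$;
- **(L)** $\alpha=\alpha_-=:-\beta$ and $\frac52\le q<3$.

Inequalities with decimal constants compare explicit elementary functions on the stated ranges.

## 2. The linearized problem

Let $x=-u'/u=\tanh((q-1)s)$ and $\varsigma=1-x^2=u^{p-2}/q$, so that $x'=(q-1)\varsigma$. For $y\in\mathbb R^2$, put
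$$F=\sqrt{\tfrac23}\,y_++\sqrt{\tfrac13}\,y_-,\qquad G=\sqrt{\tfrac23}\,y_--\sqrt{\tfrac13}\,y_+,\qquad Y=|y|,\qquad M[y]=Y^2+(p-2)F^2 .$$
Also put
$$h_\pm=(A_\pm-1)(A_\pm+q),\quad h=h_+y_+^2+h_-y_-^2,\quad\Theta_+=\frac{2h_0}{3h_+},\quad\Theta_-=\frac{h_0}{3h_-},\quad\gamma=\Theta-1 .$$
Then $\Theta=\Theta_++\Theta_-$. With $A=\operatorname{diag}(A_+,A_-)$, an integration by parts gives
$$\mathcal L[y]=\int\big(|y'+xAy|^2-\varsigma\,\Gamma\big)\,ds,\qquad\Gamma:=h_0F^2-h=\gamma h-\Delta,$$
where $\Delta=\big(\sqrt{\Theta_-h_+}\,y_+-\sqrt{\Theta_+h_-}\,y_-\big)^2$.

### 2.1. Location of the thresholds

**Lemma 2.** *We have $\Theta_\pm\le1$ and $0\le\gamma\le0.0055$. In case (U), $A_-=2A_++3$ and*
$$0.8q+0.1\le A_+\le0.79q+0.16 .\tag{2}$$
*In case (L),*
$$0<\beta\le\tfrac29\eta,\qquad\gamma\le\tfrac1{36}\beta^2,\qquad1+0.848(q-1)\le A_-<A_+\le\tfrac{q+3}2,\tag{3}$$
$$1+\frac2{a^2}-q^2\ge\frac{8\beta^2}{a^2\,(9/4-2\beta)} .\tag{4}$$

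*Proof.* If $\gamma<0$, then $\Gamma\le0$, and hence $\mathcal L\ge0$, for all nearby $\alpha$. This is impossible at a threshold.

Now test $\mathcal L\ge0$ with $y_\pm=c_\pm u^{A_\pm}$. Let $I(l)=\int_{\mathbb R}\cosh^{-2l}$ and $l_\pm=1+A_\pm/(q-1)$. We obtain $\Theta_\pm\le1$ and
$$(1-\Theta_+)(1-\Theta_-)\,I(l_+)\,I(l_-)\ge\Theta_+\Theta_-\,I\big(\tfrac{l_++l_-}2\big)^2 .$$
The integral formula for the trigamma function gives
$$(\log I)''=\int_0^\infty\frac{t\,e^{-(l-1/4)t}}{2\cosh(t/4)}\,dt\le\frac1{2(l-1/4)^2}.$$
Thus $I(l)\sqrt{l-1/4}$ is log-concave, and
$$\gamma\le\Theta_+\Theta_-\,\frac{(\sqrt{m_+}-\sqrt{m_-})^2}{m_++m_-},\qquad m_\pm=A_\pm+\tfrac34(q-1).\tag{5}$$

*Case (U).* From $\Theta_+\le1$ we get $A_+\ge3/2$, hence $m_-\le3m_+$. Then (5) gives $\Theta_++0.866\,\Theta_-\le1$, which fails at $A_+=0.8q+0.1$. The condition $\Theta\ge1$ fails at $A_+=0.79q+0.16$. Since $\Theta_\pm$ decrease with $A_+$, (2) follows. Now (5) bounds $\gamma$ by $0.0416\cdot0.129$ if $q\le5/2$, and by $0.052\cdot0.103$ otherwise.

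*Case (L).* The condition $\Theta\ge1$ forces $\beta>0$ and $A_-\le q$, that is, $a\ge2/(q+1)$. Testing with $(F,G)=(c_1,c_2)\,u^q$ gives
$$\Big(1+\frac2{a^2}-q^2\Big)\Big(2-2\beta+\frac{a^2(q-1)^3}{3q-1}\Big)\ge\frac{8\beta^2}{a^2}.$$
In particular $a^2\le2/(q^2-1)$, so the last fraction on the left is at most $1/4$. This proves (4). It implies $\frac{q^2-1}2a^2+\frac{16}9\beta^2\le1$, which fails for $\beta\ge2\eta/9$. The bounds on $A_\pm$ follow. Finally $\frac{m_+-m_-}{m_++m_-}\le\frac7{15}\beta$, and (5) gives the bound on $\gamma$. ∎

### 2.2. The Riccati equation

Label the two channels $\flat,\sharp$ so that $\delta:=A_\sharp-A_\flat>0$, and let $\nu_\pm=A_\pm+q-1$. Since $\mathcal L\ge0$, its Dirichlet restriction to any half-line is coercive. For $s\ge0$, let $P(s)[y_0]$ be the minimum, among functions with $y(s)=y_0$, of the integral defining $\mathcal L$ in Section 1, taken over $(s,\infty)$. Set
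$$\mu=P-xA,\qquad b=x\mu/\varsigma,\qquad E_0=-\mu'/\varsigma .$$
Minimizers solve $y'=-Py$, and $P'=P^2-A^2+q\varsigma M$. Equivalently,
$$\mu'=\mu^2+x(A\mu+\mu A)+\varsigma\,\Gamma .\tag{6}$$

**Lemma 3.** *We have $0\le P\le A$, $\ -\gamma A\le2b\le A$ and $\ -(q-1)\le E_0\le(q-1)A$. If $y_\pm\ge0$, then $E_0[y]$ and $2b[y]$ are both bounded above by each of*
$$E_1=\Delta+\frac{\delta^2\,\Theta_\flat h_\sharp}{4A_\flat\nu_\sharp}\,y_\sharp^2,\qquad E_2=(1-\Theta_\flat)h_\flat\,y_\flat^2+(q-1)A_\sharp\,y_\sharp^2 .$$

*Proof.* Dropping the potential gives $P\le A$, hence $2b\le A$. Even reflection gives $P(0)\ge0$.

Put $Z=P'/x'$, so that $E_0=(q-1)(A-Z)$. Along a minimizer we have $(P'[y])'=q\varsigma'M[y]$. Therefore
$$Z(s)[y(s)]=\frac{2q}{\varsigma(s)}\int_s^\infty x\,\varsigma\,M[y]\ \ge0 .\tag{7}$$
This proves $P\ge0$ and $E_0\le(q-1)A$.

*Lower bounds.* Let $D=\operatorname{diag}(\gamma h_\pm/2\nu_\pm)$, so that $D\le\gamma A/2$. Since $\Gamma\le\gamma h$ and $D\le q-1$, the matrix $-\varsigma D/x$ satisfies (6) with "$\ge$". Completing the square in the definition of $P$ yields $b\ge-D$.

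Consequently $P\ge(0.8q+0.1)\big(x-\frac{\gamma\varsigma}{2x}\big)_+$. We also have $\int_0^1\min\{\frac x{1-x^2},\frac\gamma{2x}\}\,dx<0.01$. Hence minimizers satisfy
$$|y(s')|^2\le1.04\,\big(u(s')/u(s)\big)^{1.6q+0.2}\,|y(s)|^2\qquad(s'\ge s).$$
By (7), $Z\le1.04\,\frac{q(2q-1)}{1.8q-0.9}\le0.8q+1.1\le A+1$. That is, $E_0\ge-(q-1)$.

*Upper bounds on $b$.* The trial function $(u(\cdot)/u(s))^Ay$ gives
$$b[y]\le\int_0^\infty e^{-2(q-1)t}\big(-\Gamma[e^{-tA}y]\big)_+\,dt .\tag{8}$$
For $y_\pm\ge0$ we may drop the off-diagonal part of $-\Gamma$, which gives $2b\le E_2$. Using instead $-\Gamma\le\Delta$ and
$$\Delta[e^{-tA}y]\le2e^{-2tA_\flat}\big(\Delta[y]+(1-e^{-\delta t})^2\,\Theta_\flat h_\sharp\,y_\sharp^2\big),$$
we find
$$2b\le\frac{2\Delta}{\nu_\flat}+\frac{2\delta^2\Theta_\flat h_\sharp\,y_\sharp^2}{\nu_\flat\nu_\sharp(\nu_\flat+\nu_\sharp)}\le E_1 .$$

*Upper bounds on $E_0$.* The matrix $\tilde b=b+D$ is nonnegative, and $\tilde b_{\sharp\sharp}\le\Theta_\flat h_\sharp/2\nu_\sharp$ by (8). The Cauchy–Schwarz inequality gives $\langle Ay,\tilde by\rangle\ge-\delta^2\tilde b_{\sharp\sharp}\,y_\sharp^2/4A_\flat$. Since $2AD[y]\le\gamma h$, equation (6) yields $E_0[y]\le-\Gamma-2\langle Ay,by\rangle\le E_1$.

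Finally, a minimizer with nonnegative data is nonnegative. By the maximum principle, its $\flat$ component dominates the minimizer of the scalar problem in which $y_\sharp\equiv0$. So (7) gives $Z[y]\ge Z^{\rm sc}y_\flat^2$. In the scalar problem, $\Gamma_{\flat\flat}=-(1-\Theta_\flat)h_\flat\le0$, hence $\mu^{\rm sc}\ge0$. The scalar version of (6) then gives $(q-1)(A_\flat-Z^{\rm sc})\le-\Gamma_{\flat\flat}$, and $E_0[y]\le E_2$ follows. ∎

## 3. Interpolation inequalities on the sphere

### 3.1. Scalar functions

Let $\rho_\ell$ be the component of degree $\ell$ of a function $\rho$ on $\mathbb S^2$, and write $m[\rho]=\sum_\ell m_\ell\|\rho_\ell\|^2$. Beckner's inequality [2] states that, for $2\le k<\infty$,
$$\|\rho\|_k^2\le c(k)[\rho],\qquad c_0(k)=1,\qquad\frac{c_{\ell+1}(k)}{c_\ell(k)}=\frac{\ell+2-2/k}{\ell+2/k}.$$
Define
$$V_\ell=c_\ell(q+1),\quad B_\ell=1+\tfrac{q^2-1}2\ell(\ell+1),\quad W_\ell=c_\ell\big(\tfrac{6q-2}{q+1}\big),\quad X_\ell=1+2(q-1)\ell(\ell+1).$$

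The sequences $V_\ell/\sqrt{B_\ell}$ and $W_\ell/\sqrt{B_\ell}$ are nonincreasing for $\ell\ge1$. Indeed, with $d=1-2/k\le\frac12$, the condition for $c_\ell(k)$ reads $(1-2d)(\ell+1)^2\ge\frac{4d}{q^2-1}-d^2$. It thus suffices to check it for $W$ and $\ell=1$, where it is $(2q-1)^2\le3q^2-2$.

**Lemma 4.** *For $2\le q<3$ and real $\rho\in\mathrm H^1(\mathbb S^2)$,*
$$\int|\rho|^p\le V[\rho]^{q-1}\,B[\rho],\tag{9}$$
$$\int|\rho|^p\le X[\rho]^{\frac{q-1}2}\,W[\rho]^{\frac{q+1}2}.\tag{10}$$

At $q=3$, both estimates follow from the spherical Gagliardo–Nirenberg inequality of Wang and Zhang [11]. Our proof of (9) uses a dimension lift, as in [1] and [11]. Our proof of (10) averages over stereographic projections, a device used in [12] and credited there to Frank, Jin, Wang and Xiong.

*Proof.* We first bound $\int|\rho|^p$ by Lebesgue and gradient norms, and then apply Beckner's inequality. For the first part we may take $\rho$ smooth and positive.

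*Proof of (9).* We use [7, Corollary 1.3]. For $n>3$ and $1<t\le\frac n{n-2}$, consider the measure $r^{n-1}dr\,d\omega$ and $|Dv|^2=\frac2{n-1}|\partial_rv|^2+r^{-2}|\nabla_\omega v|^2$. Then the sharp inequality
$$\|v\|_{2t}\le K\,\|Dv\|_2^\vartheta\,\|v\|_{t+1}^{1-\vartheta},\qquad\vartheta=\frac{n(t-1)}{t\,(n+2-t(n-2))},$$
is saturated by $(1+r^2)^{-1/(t-1)}$.

Choose $n=\frac{2q}{q-1}$, $\frac{2t}{t-1}=n+\frac12$ and $v=\mathsf P^{-1/(t-1)}$, where $\mathsf P=(1-r)^2+2r\mathsf p$ and $\mathsf p=\rho^{1-q}$. The substitution $z=\sqrt r-1/\sqrt r$ gives
$$\int_0^\infty\mathsf P^{-n-\frac12}r^{n-1}dr=C\,\mathsf p^{-n},\qquad\int_0^\infty\mathsf P^{-n+\frac12}r^{n-1}dr=\tfrac{2n-1}{n-1}\,C\,\mathsf p^{1-n}.$$
Since $(\partial_r\mathsf P)^2=4(\mathsf P+\mathsf p^2-2\mathsf p)$, the quantity $\|Dv\|_2^2$ is a fixed multiple of $\int\rho^{q+1}+(n-1)B[\rho]$.

Normalize $\rho$ so that $\int\rho^{q+1}=B[\rho]=:m$. Equality holds for $\rho=1$, so the inequality becomes $\int\rho^p\le m^{1+2/(n-1)}$. By homogeneity, $\int\rho^p\le\|\rho\|_{q+1}^{p-2}B[\rho]$ in general, and (9) follows.

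*Proof of (10).* By [4], the inequality
$$\int_{\mathbb R^2}f^{2q}\le C\Big(\int_{\mathbb R^2}|\nabla f|^2\Big)^{\frac{q-1}2}\int_{\mathbb R^2}f^{q+1}$$
holds with equality for $f_*=(1+|x|^2)^{-1/(q-1)}$. Let $\epsilon=\eta/(q-1)$, $e\in\mathbb S^2$ and $\mathsf w=1-e\cdot\omega$. Project stereographically from $e$ and take $f=f_*\rho$. This gives $N_e\le G_e^{(q-1)/2}m_e$, where $N_e$, $G_e$, $m_e$ are
$$\int\mathsf w^{1+\epsilon}\rho^p,\qquad\int\big|\nabla(\mathsf w^{\frac{1+\epsilon}2}\rho)\big|^2,\qquad\int\mathsf w^\epsilon\rho^{q+1},$$
each divided by its value at $\rho=1$. The averages of $N_e$ and $G_e$ over $e$ are $\int\rho^p$ and $X[\rho]$. Hölder's inequality gives $\int\rho^p\le X[\rho]^{(q-1)/2}\|m_e\|_{k_1}$ with $k_1=1+1/\epsilon$.

By the Funk–Hecke formula, the map $\rho^{q+1}\mapsto m_e$ has eigenvalues $\tau_\ell$ with $\tau_0=1$ and $\tau_{\ell+1}/\tau_\ell=\frac{\ell-\epsilon}{\ell+2+\epsilon}$. Let $k_2=1+(2+\epsilon)^2/\epsilon$. The sequence $\tau_\ell^2\,c_\ell(k_1)\,c_\ell(k_2)$ equals $1$ for $\ell\le1$ and is nonincreasing afterwards. Beckner's inequality and its dual therefore give $\|m_e\|_{k_1}\le\|\rho^{q+1}\|_{k_2'}$. Since $(q+1)k_2'=\frac{6q-2}{q+1}$, (10) follows. ∎

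### 3.2. Spinors

For a spinor $\phi$ on $\mathbb S^2$, let $z_k$ be the norm of its component in $\mathcal H_k$. Put $r=z_0$ and $y=(z_1,z_{-2})$. Then $y_\pm\ge0$, so $-F/\sqrt2\le G\le\sqrt2F$. For the component $\phi_\ell\in\mathcal H_\ell\oplus\mathcal H_{-\ell-1}$ of degree $\ell\ge1$, let
$$F_\ell=\frac{\sqrt{\ell+1}\,z_\ell+\sqrt\ell\,z_{-\ell-1}}{\sqrt{2\ell+1}},\quad G_\ell=\frac{\sqrt{\ell+1}\,z_{-\ell-1}-\sqrt\ell\,z_\ell}{\sqrt{2\ell+1}},\quad n_\ell=\|\phi_\ell\|^2-\kappa\frac{F_\ell^2G_\ell^2}{\|\phi_\ell\|^2}.$$
We also use
$$N=\int|\phi|^p,\qquad R^2=A[\phi],\qquad Q=\|A\phi\|^2=R^2+j_1+j_2,$$
where $j_1=(A^2-A)[y]$ and $j_2$ is the contribution of the degrees $\ell\ge2$. Their contribution to $R^2$ is denoted by $R_2^2$. Finally, $\varpi_K=KY^2/(r^2+KY^2)$.

The next lemma refines the Gaussian averaging of Marcinkiewicz and Zygmund [10]. With independent standard Gaussians $\xi_i$, let
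$$\Psi(v_1,v_2)^q=\frac{\mathbb E(v_1\xi_1^2+v_2\xi_2^2)^q}{\mathbb E|\xi_1|^p},\qquad\mathrm{Ex}(K)=\Psi(r^2+KF^2,KG^2)-r^2-\frac{K\,M[y]}{p-1}.$$

**Lemma 5.** *Suppose that $\|\rho\|_p^2\le m[\rho]$ for all real $\rho$. Then*
$$\|\phi\|_p^2\le\Psi(m_0r^2+m_1F^2,\,m_1G^2)+\sum_{\ell\ge2}m_\ell\,n_\ell .$$
*Moreover,*
$$0\le\mathrm{Ex}(K)\le\kappa K\varpi_K\frac{G^4}{Y^2}\Big[1-\frac{q-1}2\,\kappa\Big(1-\varpi_K\frac{G^2}{Y^2}\Big)^2\Big].\tag{11}$$

*Proof.* The function $g(t)=\Psi(1-t,t)^q$ is symmetric about $\frac12$, and $g'(0)=-q\kappa$. Since $2\le q\le3$, $g''$ is concave. Hence $g'$ is convex on $[0,\frac12]$, and $g(t)\le1-q\kappa\,t(1-t)$. Using $(1-qz)^{1/q}\le1-z-\frac{q-1}2z^2$, we obtain the upper bound in (11) and $\Psi(F_\ell^2,G_\ell^2)\le n_\ell$. The lower bound follows from the convexity of $\Psi$.

Let $\xi\in\mathbb C^2\simeq\mathbb R^4$ be a unit vector and $\mathsf Y$ a normalized real harmonic of degree $\ell$. Then $(\sigma\cdot L)[\mathsf Y\xi]=0$. So the components of $\mathsf Y\xi$ in $\mathcal H_\ell$ and $\mathcal H_{-\ell-1}$ have squared norms $\frac{\ell+1}{2\ell+1}$ and $\frac\ell{2\ell+1}$. It follows that the quadratic form $\xi\mapsto\|\mathrm{Re}\langle\xi,\phi_\ell\rangle\|^2$ has eigenvalues at most $F_\ell^2$. Its trace is $F_\ell^2+G_\ell^2$.

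Apply the scalar inequality to $\mathrm{Re}\langle\xi,\phi\rangle$ with $\xi$ Gaussian, and take the $\mathrm L^q$ norm in $\xi$. Minkowski's inequality separates the degrees $\ell\le1$ from each degree $\ell\ge2$. The $\mathrm L^q$ norm of a Gaussian quadratic form is a Schur-convex function of its eigenvalues, which gives the claim. ∎

Set
$$\Phi(d,B)=\Big(R^2-\frac d{q-1}\Big)^{q-1}(B+d).$$

**Proposition 6.** *Let $\lambda,\varepsilon\in[0,1)$ and assume that, for all $\ell\ge2$,*
$$\frac{V_\ell\,n_\ell}{1-\lambda}\le A[\phi_\ell],\qquad\frac{(B_\ell+(q-1)V_\ell)\,n_\ell}{1-\lambda}\le\big(A^2+(q-1)A-\varepsilon(A^2-A)\big)[\phi_\ell].\tag{12}$$
*Let $\mathsf A$ and $e$ satisfy $q\mathsf A\le qM[y]+e$ and*
$$\mathsf A\ge(1-\lambda)\Big(\frac{qM[y]}{p-1}+\mathrm{Ex}(q)\Big)+\lambda Y^2,\qquad e\ge(1-\lambda)\,q\,\mathrm{Ex}(p-1)-\lambda\Lambda,$$
*where $\Lambda=h_0F^2\,\dfrac{(0.4q+0.2)G^2+0.8\eta F^2}{r^2+Y^2}$. Then*
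$$N\le\Phi\big((q-1)(A[y]-\mathsf A),\ Q+\Gamma+e-\varepsilon j_2\big).$$

*Proof.* Let $\psi=\phi_0+\phi_1$, and suppose for the moment that $\|\psi\|=1$. Write $|\psi|^2=1+2rf+g$. Here $f$ is linear with $\|f\|\le F$, and $g=3\,\omega\cdot S\omega-Y^2$ with $0\le S\le F^2$ and $\operatorname{tr}S=Y^2$. Hence
$$\int g^2\le\tfrac45F^4,\qquad\int f^2g\le\tfrac45F^2\big(F^2-\tfrac12G^2\big),\qquad g\le2F^2-G^2 .$$
For $2\le q\le3$, the function $t^q$ lies below its cubic Taylor polynomial at $1$. Restoring homogeneity, we get
$$\int|\psi|^p\le(r^2+Y^2)^{q-1}\big(r^2+Y^2+h_0F^2-\Lambda\big).\tag{13}$$

By convexity,
$$\|\phi\|_p^2\le\lambda\|\psi\|_p^2+(1-\lambda)\Big\|\psi+\frac{\phi-\psi}{1-\lambda}\Big\|_p^2 .$$
For $0<z\le1$, Young's inequality reads
$$q\,\mathsf a^{1-1/q}\,\mathsf b^{1/q}\le z^{q-1}\big(\mathsf b+(q-1)\mathsf a\big)+(q-1)(z^{-1}-z^{q-1})\,\mathsf a ,\tag{14}$$
and both coefficients on the right are nonnegative. Use (14) to linearize (13) and (9). Then apply Lemma 5 and the subadditivity of $\Psi$.

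This bounds $q\|\phi\|_p^2$ by the right side of (14), with
$$\mathsf a=r^2+\mathsf A+R_2^2,\qquad\mathsf b+(q-1)\mathsf a=q\big(r^2+M[y]+R_2^2\big)+e+(1-\varepsilon)j_2 .$$
Since $\mathsf a\le\mathsf b$, we may choose $z^q=\mathsf a/\mathsf b$. We obtain $N\le\mathsf a^{q-1}\mathsf b$, which is the claim. ∎

## 4. A calibration

Fix $H=\frac1{q(q-1)}$ in case (U) and $H=\frac\eta{q^2(q-1)}$ in case (L). For $w\ge0$, let
$$\chi=(1-w)_+^4,\qquad\tau=8w(1-w)_+^3,\qquad\tilde\chi=\chi+\tfrac12\tau,\qquad\hat\chi=(1+0.53w)\chi .$$
These functions satisfy $\chi\le\hat\chi\le\tilde\chi\le1$ and
$$\max\{\min(w,1),\ 4w\chi,\ 3.4w\tilde\chi\}\le1-\chi\le\frac{4w}{1+w},\qquad1-\hat\chi\ge0.86(1-\chi),$$
$$w\chi\le0.082,\qquad w\hat\chi\le0.092,\qquad w\tilde\chi\le0.2,\qquad w\tau\le0.28 .$$

We call $(\phi,w,E)$ *admissible* if
$$R^2=1+\frac E{q-1},\qquad w\le\frac{Y^2}H\le\Big(1+\frac H{10}\Big)w,\qquad Y^2=Hw\ \text{ when }E>0,$$
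$$0\le E\le\min\big\{\big((q-1)\chi+\tfrac12\tau\big)A[y],\ \tilde\chi E_1,\ \tilde\chi E_2\big\}.$$

**Proposition 7.** *Let $\mathcal B=Q-\hat\chi\Delta+\chi\gamma h-\frac12\tau\gamma j_1$. For admissible data, $N\le\mathcal B+E$. The inequality is strict unless $\phi$ is constant.*

This is proved in Sections 5 and 6. We first derive its consequence.

**Proposition 8.** *In cases (U) and (L), all optimizers of (1) are symmetric.*

*Proof.* For $s\ge0$ and a spinor $\phi$ on $\mathbb S^2$, put $w=Y^2/(Hu(s)^2)$ and
$$\mathcal S(s,\phi)=x(s)R^2-\int_0^sx'u^2+\chi\,\mu(s)[y],\qquad S(\phi)=\inf_{s\ge0}\mathcal S(s,\phi).$$
Gradients below are taken with respect to $(z_k)$.

▷ *First step.* We claim that
$$\partial_s\mathcal S=0\quad\Longrightarrow\quad\tfrac14|\nabla\mathcal S|^2\le Q-N/q,\tag{15}$$
with strict inequality unless $\phi$ is constant.

With $E=\chi E_0[y]+\tau b[y]$, the condition $\partial_s\mathcal S=0$ reads $u^2=R^2-E/(q-1)$. The map $y\mapsto\sqrt\chi\,y$ is $1$-Lipschitz, so $\frac14|\nabla(\chi\mu[y])|^2\le\chi|\mu y|^2$. Expanding the square and using (6), we get
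$$Q-\tfrac14|\nabla\mathcal S|^2\ge\varsigma\Big(Q+\chi\Gamma+E+\tau\Big(\frac{A[y]}{Y^2}-1\Big)b[y]\Big)\ge\varsigma\,(\mathcal B_0+E),$$
where $\mathcal B_0=Q+\chi\Gamma-\frac12\tau\gamma j_1=\mathcal B+0.53w\chi\Delta$. So it suffices to prove $N\le\Phi(E,\mathcal B_0)$.

If $E\ge0$, rescale $\phi$ by $1/u$ and apply Proposition 7. The data are admissible by Lemma 3.

If $E<0$, Lemma 3 gives $|E|\le(q-1)(\chi+0.018\tau)Y^2\le(1-\gamma)j_1$. Hence $u^2\le(1+H/10)R^2$ and $|E|\le0.53\,wR^2$. Therefore
$$\Big(1+\frac{|E|}{R^2}\Big)(\mathcal B_0+E)\ge\mathcal B_0-\frac{|E|}{R^2}\,\chi\Delta\ge\mathcal B .$$
Proposition 7 for $(\phi/R,w,0)$ gives $N\le R^{p-2}\mathcal B$. In particular $\mathcal B_0+E>0$, and Bernoulli's inequality gives $R^{p-2}\mathcal B\le\Phi(E,\mathcal B_0)$. This proves (15).

▷ *Second step.* On the cylinder, let $\mathcal J[\phi]=\int_{\mathbb R}(\|\partial_t\phi\|^2+Q-N/q)\,dt$. The function $S$ is locally Lipschitz in $(R^2,y)$, and $S(0)=-\frac12\mathcal J[u]<0$. Since $P\ge0$, we have $\mathcal S(0,\cdot)\ge0$, and $S\ge0$ for large $R$. If $\phi\ne0$, then $\partial_s\mathcal S>0$ for large $s$. Thus, whenever $\phi\neq0$ and $S(\phi)<0$, the infimum is attained at a critical point.

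Let $\phi$ be an optimizer, multiplied by the smallest positive constant for which $\max_tS(\phi(t))=0$. Optimality implies
$$\mathcal J[\phi]\le\max_{c>0}\mathcal J[c\phi]\le\mathcal J[u].$$
Applying (15) to $c\phi$ and letting $c\uparrow1$ gives $Q\ge N/q$ for a.e. $t$. On $\{S<0\}$, (15) bounds $|\frac d{dt}S(\phi(t))|$ a.e. by the integrand of $\mathcal J$. Since $S(\phi(t))\to S(0)$ as $t\to\pm\infty$, we obtain $\mathcal J[\phi]\ge\mathcal J[u]$.

Equality therefore holds throughout. So $\phi(t)$ is constant on the sphere where $S<0$, and $\partial_t\phi=0$ a.e. elsewhere. Hence $\phi$ depends only on $t$. As a one-dimensional optimizer, it is a translate of $u$ times a constant spinor. ∎

We will verify Proposition 7 through the following criterion. Write $\mathcal B+E=1+J+j_2$, so that
$$J=j_1-\hat\chi\Delta+\chi\gamma h-\tfrac12\tau\gamma j_1+\tfrac q{q-1}E .$$
Suppose that $J>-1$ and that $N\le\Phi(d,Q+\Gamma+\mathcal X)$, with both factors of $\Phi$ nonnegative. By the arithmetic–geometric mean inequality, $N<\mathcal B+E$ as soon as
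$$\Sigma:=(1-\hat\chi)\Delta-\gamma\big((1-\chi)h+\tfrac12\tau j_1\big)-\mathcal X+(d-E)(J+j_2)>0 .\tag{16}$$
For constant $\phi$ we have $N=1=\mathcal B+E$. From now on, $\phi$ is not constant.

## 5. The upper threshold

Let $\bar w=Y^2/H$, so that $w\le\bar w\le1.05w$. We use Proposition 6 with
$$1-\lambda=\tfrac{q+4}{10},\qquad\varepsilon=\tfrac15,\qquad c:=(1-\lambda)(q-1)\le0.8q-1 .$$
The numerical bounds in this section follow from (2) and $1\le\Theta\le1.0055$.

▷ *First step: condition (12).* Let $\|\phi_\ell\|=1$ and $t=z_{-\ell-1}^2$. Then $A[\phi_\ell]=\ell(A_++1)-1+(A_++3)t$. For $t\le\frac4{19}$,
$$F_\ell|G_\ell|\ge\tfrac{\sqrt6}5(1-2t)-\tfrac15\sqrt t\ge0.459-1.32t .$$
Hence $n_\ell\le1-\kappa(0.2-0.95t)_+$ for all $t$.

It is thus enough to check, at $t=0$ and $t=\frac4{19}$, that
$$V_\ell n_\ell\le(1-\lambda)A[\phi_\ell],\qquad B_\ell n_\ell\le(1-\lambda)(0.8A^2+0.2A)[\phi_\ell].$$
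Since $V_\ell/(2\ell+1)$ and $B_\ell/(2\ell+1)^2$ are nonincreasing, this reduces to $\ell=2$, where $V_2=\frac{q(3q+1)}{q+3}$ and $B_2=3q^2-2$. With $s_0=1.6q+1.2$ and $s_1=1.768q+1.85$, the required inequalities are
$$(1-\tfrac\kappa5)V_2\le(1-\lambda)s_0,\qquad(1-\tfrac\kappa5)B_2\le(1-\lambda)(0.8s_0^2+0.2s_0),$$
$$V_2\le(1-\lambda)s_1,\qquad B_2\le0.8(1-\lambda)s_1^2 .$$
All four hold on $[2,3]$.

▷ *Second step: choice of $\mathsf A$ and $e$.* By (11),
$$\mathrm{Ex}(p-1)\le\frac{(p-1)(p-2)\,G^4}{r^2+Y^2}\max_{0\le\varpi\le1}(1-\kappa\varpi)\Big[1-\frac{q-1}2\kappa\Big(1-2\varpi\frac{G^2}{Y^2}\Big)\Big].$$
If $G^2\le Y^2/3$, this is at most $5.7\,G^4/(r^2+Y^2)$, while $\Lambda\ge h_0(2.8+2.4\eta)G^4/(r^2+Y^2)$. Using (11) also for $\mathrm{Ex}(q)$, we may take $e=\mathsf e\,Y^2/(r^2+Y^2)$, with
$$\begin{array}{lll}\mathsf A=Y^2+c\,(F^2+G^2/15),&\mathsf e=0.21(2q-5)_+Y^2&\text{if }G^2\le Y^2/3,\\[2pt]\mathsf A=(1+0.74c)\,Y^2,&\mathsf e=1.4\,\bar w&\text{otherwise.}\end{array}$$
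The second case is equivalent to $y_->2\sqrt2\,y_+$. In both cases $\mathsf A\le M[y]$ and $(q-1)\mathsf A\le0.8\bar w$.

We put $d=(q-1)(A[y]-\mathsf A)$ and $\mathcal X=e-j_2/5$. Since $R\ge1$,
$$\frac{Y^2}{r^2+Y^2}\le\frac{A[y]+R_2^2}{R^2}\le\min\{1,A[y]\}+\frac{j_2}{2A_+}.$$
Therefore $\Sigma\ge\Sigma_1+j_2\Sigma_2$, where
$$\Sigma_1=(1-\chi)\Delta_1+(d-E)J-\mathsf e\min\{1,A[y]\},\qquad\Delta_1=0.86\Delta-\gamma(h+j_1),$$
$$\Sigma_2=\tfrac15+d-E-\frac{\mathsf e}{2A_+}.$$

▷ *Third step: $\Sigma_2>0$.* If $G^2\le Y^2/3$, the bound $F^2+G^2/15\le0.74y_+^2+4.3y_-^2$ gives
$$d\ge(q-1)(A_+-1-0.74c)\,Y^2\ge\mathsf e/2A_+ .\tag{17}$$
Since $E\le\tilde\chi(q-1)A[y]$, we get $\Sigma_2\ge0.2-0.81\tilde\chi\bar w>0$.

In the other case $(q-1)A[y]\ge2.4\bar w$, and
$$\Sigma_2\ge0.2-\bar w\big(1.14-2.4(1-\tilde\chi)\big)>0.04 .$$

It remains to show that $\Sigma_1>0$ when $y\ne0$. Put $v=\Theta_+h_-y_-^2$. We have $\Delta=\Theta_+h_-(y_--\varrho y_+)^2$ with $\varrho=h_+/(\sqrt2h_-)\le0.0256q$. From $E\le E_2$ we get
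$$(1-\gamma)j_1-\hat\chi\Delta\le J\le0.78\,y_+^2/H+1.11\,v .\tag{18}$$

▷ *Fourth step: $y_-\le qy_+/15$.* Here $0\le J\le1.37\bar w$ by (18). Combine (17), $E\le\tilde\chi E_1$ and $v\le2\Delta+2\Theta_-h_+y_+^2$ to obtain
$$d-E\ge\big(0.09+0.02(q-2)\big)\bar w-1.88\,\tilde\chi\Delta .$$
Moreover $\mathsf eA[y]\le0.025(q-2)\bar wj_1$ and $h\le2.2j_1$. Consequently
$$\Sigma_1\ge\big(0.86(1-\chi)-2.7\bar w\tilde\chi\big)\Delta+(0.084-12.8\gamma)\,\bar w\,j_1>0 .$$

▷ *Fifth step: $y_-\ge qy_+/15$.* Now $y_+^2\le2.56Hv$ and $0.379v\le\Delta\le v$. Hence $\Delta_1\ge\max\{0.286v,\,0.75\Delta\}$. Using (18) and $E-d\le\tilde\chi(E_2-d)$, we find
$$\begin{array}{lll}E-d\le0.2\,\tilde\chi\bar w,&J\le11\,\Delta_1&\text{if }y_-\le y_+/2,\\[2pt]E-d\le0.8\,\tilde\chi\bar w,&J\le2.3\,\Delta_1&\text{if }y_-\ge y_+/2 .\end{array}$$
In the second line we used $\Delta_1\ge0.6v$. The product $(d-E)J$ can be negative in two ways.

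- If $E>d$ and $J>0$, then $\bar w=w$ and $(E-d)J\le2.2\,w\tilde\chi\Delta_1\le0.65(1-\chi)\Delta_1$.
- If $J<0$, use $j_1\ge0.727v$ to get $|J|\le0.28\hat\chi\Delta<1$. Since $d\le3.24\bar w$, we have $d|J|\le0.38(1-\chi)\Delta_1$.

Finally, $\mathsf e\min\{1,A[y]\}\le0.3(1-\chi)\Delta_1$. Indeed, if $G^2\le Y^2/3$ and $\mathsf e\ne0$, then $\mathsf e\le0.27\Delta_1$ and $A[y]\le2.04w$. If $G^2>Y^2/3$, then $\mathsf e\le0.22\Delta_1$ and $A[y]\le3.41w$.

Thus $\Sigma_1\ge0.05(1-\chi)\Delta_1>0$. We have also seen that $J>-1$ in all cases. This proves Proposition 7 in case (U). ∎

## 6. The lower threshold

Put $\mathsf y=h_0Y^2$ and $\mathsf f=h_0F^2$. By (3) and admissibility,
$$2w\eta/q\le\mathsf y\le2.02\,w\eta/q\le0.404w,\qquad h\le\min\{1.23\mathsf y,\ \mathsf f+\Delta\},\qquad\Delta\le0.9\mathsf y,$$
$$j_1\le0.524h,\qquad(q-1)A[y]\le0.55\mathsf y,\qquad E\le0.193\,\eta/q,\qquad R^2\le1.03 .$$
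On the degrees $\ell\ge2$ we have $A-1\ge\max\{2.9,\ (q-1)/0.52\}$.

▷ *First step: three algebraic bounds.* We claim that
$$h_0\,G^4/Y^2\le\Delta+6.2\,\beta^4\,\mathsf f,\qquad\mathsf y\le1.06\,\mathsf f+2.25\,\Delta,\tag{19}$$
$$A[y]\ge q\,n_1,\tag{20}$$
$$A[\phi_\ell]\ge\sqrt{B_\ell}\,n_\ell,\qquad A^2[\phi_\ell]\ge B_\ell\,n_\ell\qquad(\ell\ge2).\tag{21}$$

*Proof of (19).* We have $\Delta\ge\frac89h_0(G-\theta F)^2$, where $\theta=\sqrt2\,\frac{h_+-h_-}{h_++2h_-}\le1.45\beta\le0.162$. This gives the second bound. For the first, it suffices to show
$$\frac{G^4}{1+G^2}\le\tfrac89(G-\theta)^2+1.4\,\theta^4\qquad\text{for }-\tfrac1{\sqrt2}\le G\le\sqrt2 .$$
This is clear for $G\le0$. On $[0,1.4\theta]$, use $G^4\le\theta^4+7.11\theta^3(G-\theta)_+$. On $[1.4\theta,\sqrt2]$, the function $G^2/\sqrt{1+G^2}$ is convex and lies below $\sqrt{8/9}\,(G-\theta)$ at both endpoints.

*Proof of (20).* Normalize $Y=1$. Let $v=F|G|$ and $\bar A=\frac13(2A_++A_-)$, and recall that $\delta=2\beta/a$. Then $A[y]\ge\bar A-\frac{2\sqrt2}3\delta v-\delta v^2$ and $n_1=1-\kappa v^2$. So we need $\bar A\ge q+\frac{2\delta^2}{9(q\kappa-\delta)}$. We have $\bar A^2=1+2a^{-2}-\frac29\delta^2$. By (4), the claim follows from
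$$\frac9{9/4-2\beta}-1\ge\frac{2q}{q\kappa-\delta}+\frac{2\delta^2}{9(q\kappa-\delta)^2},$$
which holds for $\beta\le\frac19$ and $q\ge\frac52$.

*Proof of (21).* Normalize $\|\phi_\ell\|=1$ and let $v=F_\ell|G_\ell|$. We have $A^2=1+a^{-2}(L^2+2\beta\,\sigma\cdot L)$ and
$$-(\sigma\cdot L)[\phi_\ell]=2\sqrt{\ell(\ell+1)}\,F_\ell G_\ell+G_\ell^2\le(2\ell+1)\sqrt{1+1/\ell}\;v .$$
By (4), $a^{-2}\ge\frac{q^2-1}2(1+\frac{16}9\beta^2)$. The variance of $A$ in $\phi_\ell$ is at most $\beta^2/a^2$. Therefore
$$A[\phi_\ell]^2\ge1+(B_\ell-1)\big(1+\tfrac{16}9\beta^2\big)\big(1-2.05\beta v-\tfrac16\beta^2\big)\ge B_\ell(1-\kappa v^2),$$
which gives (21).

Condition (12) holds with $\lambda=\beta^2$ and $\varepsilon=0$. Indeed, $\sqrt{B_2}-V_2\ge\frac4{15}(q-1)\eta$, which together with $\beta^2\le\frac2{81}\eta$ implies
$$B_2+(q-1)V_2\le(1-\beta^2)\big(B_2+(q-1)\sqrt{B_2}\big).$$
This settles $\ell=2$ and shows that $V_\ell\le(1-\beta^2)\sqrt{B_\ell}$ for all $\ell\ge2$. For $\ell\ge3$, the constant $2.05$ improves to $1.35$, and the same computation without the variance term gives $(1-\beta^2)A^2[\phi_\ell]\ge B_\ell n_\ell$.

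▷ *Second step: $w\ge1$ and $j:=j_1+j_2\ge0.28$.* When $w\ge1$ we have $E=0$, $R=1$ and $J=j_1$. Also $j\ge(A_--1)(1-r^2)$, so
$$\varpi_K\le\frac{K\,j}{A_-(A_--1)}\qquad\text{for }K\ge A_- .\tag{22}$$
Apply Proposition 6 with $\lambda=\beta^2$, the smallest allowed $\mathsf A$, and $e=q\,\mathrm{Ex}(p-1)$. By (20) and (3), $d\ge0.254\,\beta^2\mathsf y$. By (11), (19) and (22), $e\le\Delta+0.107\,\beta^2\mathsf y\,j$. Hence
$$\Sigma\ge\beta^2\mathsf y\,\big(0.147\,j-\tfrac{1.23}{36}\big)>0 .$$

▷ *Third step: a remainder term.* From now on, $w<1$ or $j<0.28$. Let $\varpi=\varpi_{X_1}$ and
$$n=\frac{M[y]}{p-1}+\kappa\varpi\frac{G^4}{Y^2}\in[F^2,n_1],\quad R_*^2=r^2+qn+R_2^2,\quad t_1=\frac{q(q-1)n}{R_*^2},\quad t_2=\frac{j_2}{R_*^2}.$$
Set $t=t_1+t_2$. By (20), $R_*\le R$. If $w<1$, then $R_*^2\ge0.85$ and $t_1\le w/4$. Otherwise $t_1\le(q-1)A[y]\le\frac13$.

Linearize (10) by Young's inequality, apply Lemma 5 and optimize. This gives (10) for $\phi$, with $\|\rho_\ell\|^2$ replaced by $r^2,n,n_2,n_3,\dots$ We insert (21), $X_\ell\le\frac4{q+1}B_\ell$ and $W_\ell\le W_1\sqrt{B_\ell}/q$, and obtain
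$$N\le R_*^p\Big(1+\frac{3t}q\Big)^{\frac{q-1}2}\Big(1+\frac{\eta\,\min\{t_1+0.52t_2,\,2\}}{q(q+1)}\Big)^{\frac{q+1}2}\le R_*^p\,(1+t)\,e^{-\eta D/2q}.$$
Here
$$D=\int_0^tg(z)\,dz-\min\{t_1+0.52t_2,\,2\},\qquad g(z)=\frac{1+3z}{(1+1.2z)(1+z)}.$$

We have $(1+t_1)\int_0^{t_1}(g-1)\ge0.4t_1^2/(1+3.3t_1)$, and $(1+z)(g(z)-0.52)\ge0.48$ on $[0,2]$. The formula $\int_0^tg=10\log(1+t)-7.5\log(1+1.2t)$ shows that $D\ge0.55$ if $t_2\ge1.45$. Since $t_2<1.45$ implies $t\le2$, we get in all cases
$$(1+t)D\ge\frac{0.4\,t_1^2}{1+3.3t_1}+0.48\,t_2 .$$

We may therefore use (16) with
$$d=(q-1)(A[y]-qn)\in[0,\,0.55\mathsf y],\qquad\mathcal X=h_0\varpi\,G^4/Y^2-\mathcal R,$$
where $\mathcal R=R_*^2(1+t)(1-e^{-\eta D/2q})$ satisfies
$$\mathcal R\ge\frac\eta q\Big(\frac{0.047\,\mathsf f^2}{1+3.3t_1}+0.23\,j_2\Big).\tag{23}$$
If $t_2\ge1.45$ and $w<1$, it also satisfies
$$\mathcal R\ge\frac\eta q\,(0.22+0.266\,j_2).\tag{24}$$

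▷ *Fourth step: conclusion.* By (3), $E_1\le\Delta+0.01\eta^2\mathsf y$. Hence
$$-1<-\hat\chi\Delta\le J\le0.54\,\mathsf f+2.2\,\Delta\le2.2\,\mathsf y .$$
Together with (19), this gives
$$\Sigma\ge(1-\hat\chi-\varpi-0.89w\tilde\chi)\,\Delta+\mathcal R-0.193\,\tfrac\eta q\,j_2-T,\tag{25}$$
where
$$T=1.524\,\gamma(1-\chi)h+0.01\eta^2\tilde\chi\,\mathsf y\,(0.54\mathsf f+2.2\Delta)+6.2\,\beta^4\varpi\,\mathsf f .$$

Suppose first that $R_2^2>R^2/2$. Then $j_2\ge1.45$ and $t_2\ge1.45$, so $w<1$. The first term of (25) is at least $-0.25\eta/q$, and $T\le0.01\eta/q$. By (24),
$$\Sigma\ge\tfrac\eta q\,(0.073\,j_2-0.04)>0 .$$

Suppose now that $R_2^2\le R^2/2$. If $w<1$, then $\varpi\le2X_1Y^2\le0.76w$. If $w\ge1$, then $\varpi\le0.68$ by (22). In both cases the first term of (25) is at least $0.2\min(w,1)\Delta$.

To estimate $T$, we use (19) and
$$\varpi\le0.94\,\mathsf y+j_2/2.9,\qquad(1-\chi)(1+3.3t_1)\le4w,\qquad\tilde\chi\,(1+3.3t_1)\le1.04 .$$
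With $\gamma\le\beta^2/36$ and $\beta\le2\eta/9$, we obtain
$$T\le0.02\min(w,1)\,\Delta+0.002\,\frac\eta q\,j_2+\frac{1.06\,\eta\,(0.0042q+0.006\eta+0.03\eta^3)}{1+3.3t_1}\,\mathsf f^2 .$$
On $[\frac52,3]$ we have $1.06\,q\,(0.0042q+0.006\eta+0.03\eta^3)\le0.046$. By (23),
$$\Sigma\ge\frac\eta q\Big(\frac{0.001\,\mathsf f^2}{1+3.3t_1}+0.03\,j_2\Big)>0 .$$
This proves Proposition 7 in case (L). ∎

## 7. Proof of the main result

*Proof of Theorem 1.* By Proposition 8, all optimizers are symmetric at $\alpha=\alpha_\pm(p)$.

As $\alpha$ moves from there towards $\frac12$, every $A_k$ with $k\ne0$ increases strictly while $A_0=1$ stays fixed. Symmetry therefore persists. As $\alpha$ moves in the opposite direction, $\mathcal L$ takes negative values and symmetry is broken. This identifies the thresholds. The bounds on $\Theta$ are part of Lemma 2. ∎

**Remark 9.** Where Theorem 1 does not determine the lower threshold, a simpler argument still gives, for all $p\in(2,6)$,
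$$\alpha_-(p)\le\alpha_\star(p)\le-\frac{36-p^2}{2(p^2+28)}.$$
The argument parallels the magnetic case treated in [3]. We have $(\sigma\cdot L+a)^2-a^2=(1-2\alpha)L^2+2\alpha(\sigma\cdot L)^2$. In an orthonormal frame, the corresponding energy density is
$$|\nabla\phi|^2\pm4\alpha\,\mathrm{Re}\langle\nabla_1\phi,\,i(\sigma\cdot\omega)\nabla_2\phi\rangle .$$
Decomposing along $\phi$ and $i(\sigma\cdot\omega)\phi$ bounds it below by $(1-4\alpha^2)\,|\nabla|\phi||^2$ for $|\alpha|<\frac12$. The scalar symmetry theorem of [6], applied to $|\phi|$, then shows that symmetric spinors are optimal whenever $a^2/(1-4\alpha^2)\le8/(p^2-4)$.
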